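\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Positive super-solutions to nonlinear $p$-Laplace equations\\
with Hardy potential in arbitrary cone-like domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all pairs $(q,\sigma)\in\R^2$ for which the equation
$$-\Delta_p u-\frac{\mu(x/|x|)}{|x|^p}u^{p-1}=\frac{C_0}{|x|^{\sigma}}u^q$$
has a positive super-solution near infinity in a cone of $\R^N$. Here $1<p<\infty$, the function $\mu$ is bounded, and the cross-section $\Omega$ of the cone is any subdomain of the sphere. For the whole sphere and constant $\mu$ this is a theorem of Liskevich, Lyakhova and Moroz.

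In proper cones a new threshold appears. When the potential is critical, a point of the critical line admits a super-solution if and only if $q<-1$ and $|v|^{q+1}$ is integrable for some $v\in W^{1,p}_0(\Omega)$. For Lipschitz cones this means $-\frac{2p-1}{p-1}<q<-1$. The case $p=2$ answers a question left open by the same authors.
\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction and Results}

This paper determines when there is a positive super-solution to the equation
\begin{equation}\label{e:MAIN}
-\Delta_p u-\frac{\mu(\omega)}{|x|^p}u^{p-1}=\frac{C_0}{|x|^\sigma}u^q
\quad\mbox{in}\quad \mathcal C_\Omega^\rho:=\{x=r\omega:\ r>\rho,\ \omega\in\Omega\}.
\end{equation}
Throughout, $N\ge2$, $1<p<\infty$, $C_0>0$, $\Omega\subseteq S^{N-1}$ is a nonempty open connected set, and $\mu\in L^\infty(\Omega)$. A \emph{super-solution} is a function in $W^{1,p}_{loc}\cap C$ which satisfies \eqref{e:MAIN} weakly with ``$\ge$'' in place of ``$=$''. No boundary condition is imposed, and nothing is assumed about $\partial\Omega$. Our object is the nonexistence set
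$$\mathcal N=\{(q,\sigma):\ \textit{\eqref{e:MAIN} has no positive super-solution for any }\rho>0\}.$$
At $(q,\sigma)=(p-1,p)$ the right hand side merely changes $\mu$. This point is excluded from all subsets of the $(q,\sigma)$-plane below.

Liouville theorems for the $p$-Laplacian in exterior domains go back to Bidaut-V\'eron \cite{BV}. The effect of a Hardy potential was described by Liskevich, Lyakhova and Moroz. Put $\gamma_*=\frac{p-N}{p}$ and $C_H=|\gamma_*|^p$. Given exponents $\gamma_-\le\gamma_+$, define the \emph{critical line} by
\begin{equation}\label{e:Lambda}
\Lambda_*(q):=\min\{\gamma_-(q-p+1)+p,\ \gamma_+(q-p+1)+p\}.
\end{equation}

\smallskip\noindent
\textbf{Theorem A} (\cite[Theorem 1.1]{LLM}).
\textit{Let $\Omega=S^{N-1}$, let $\mu\le C_H$ be constant, and let $\gamma_\pm$ be the roots of $-\gamma|\gamma|^{p-2}(\gamma(p-1)+N-p)=\mu$. Then $\mathcal N=\{\sigma\le\Lambda_*(q)\}$ for $\mu<C_H$, and $\mathcal N=\{\sigma<\Lambda_*(q)\}\cup\{\sigma=\Lambda_*(q),\ q\ge-1\}$ for $\mu=C_H$.}
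\smallskip

For proper cones the theory has been developed mainly for $p=2$, see \cite{BL,KLM,KLMS}. The following result, also due to Liskevich, Lyakhova and Moroz, covers all $q$. Here $\lambda_1$ is the first Dirichlet eigenvalue of $\Omega$.

\smallskip\noindent
\textbf{Theorem B} (\cite[Theorem 1.2]{LLMcone}).
\textit{Let $p=2$, let $\mu\le C_H+\lambda_1$ be constant, and let $\gamma_\pm$ be the roots of $\gamma(\gamma+N-2)=\lambda_1-\mu$. Then $\mathcal N=\{\sigma\le\Lambda_*(q)\}$ for $\mu<C_H+\lambda_1$, while for $\mu=C_H+\lambda_1$}
$$\{\sigma<\Lambda_*(q)\}\cup\{\sigma=\Lambda_*(q),\ q\ge-1\}\subseteq\mathcal N\subseteq\{\sigma\le\Lambda_*(q)\}.$$

The remaining half-line $q<-1$ is posed as an open problem in \cite[Remark 1.3]{LLMcone}. Later, Armstrong and Sirakov \cite{AS} treated general nonlinearities, for the $p$-Laplacian in exterior domains and for the Laplacian in cones. Fall \cite{Fall} considered distributional super-solutions for $p=2$. Very recently Biswas and Quaas \cite{BQ} found the critical exponent of the fractional $p$-Laplacian in $C^2$ cones; the borderline case remains open there for $p\ne2$. To our knowledge the problem in \cite{LLMcone} has not been solved, and Theorem A has not been extended to proper cones for $p\neq2$. We do both, for every cross-section.

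To state the result, set
$$\lambda_*:=\inf\Big\{\int_\Omega\big((\gamma_*^2\phi^2+|\nabla\phi|^2)^{p/2}-\mu|\phi|^p\big)\,d\omega:\ \phi\in W^{1,p}_0(\Omega),\ \|\phi\|_p=1\Big\}.$$
For constant $\mu$, the number $\lambda_*+\mu$ is the Hardy constant of the cone (cf.\ \cite{Naz}). The exponents $\gamma_\pm$ now come from a nonlinear eigenvalue problem.

\begin{proposition}\label{p:exp}
For every $\gamma\in\R$ there is exactly one number $\lambda(\gamma)$ for which the equation
$-\Delta_pu=(\mu+\lambda(\gamma))|x|^{-p}u^{p-1}$
has a solution $u=r^\gamma\phi(\omega)$ with $0<\phi\in W^{1,p}_0(\Omega)$. The function $\lambda$ is continuous, strictly increasing on $(-\infty,\gamma_*]$ and strictly decreasing on $[\gamma_*,\infty)$. Moreover, $\lambda(\gamma_*)=\lambda_*$ and $\lambda(\pm\infty)=-\infty$.
\end{proposition}

If $\lambda_*\ge0$, let $\gamma_-\le\gamma_*\le\gamma_+$ be the zeros of $\lambda$ and define $\Lambda_*$ by \eqref{e:Lambda}. Put
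$$\Q(\Omega):=\Big\{q<-1:\ \int_\Omega|v|^{q+1}\,d\omega<\infty\ \mbox{ for some }v\in W^{1,p}_0(\Omega)\Big\}.$$

\begin{theorem}\label{t:MAIN}
Let $\Omega\subseteq S^{N-1}$ be any domain and let $\mu\in L^\infty(\Omega)$.
\begin{enumerate}
\item[$(i)$] If $\lambda_*>0$ then $\mathcal N=\{\sigma\le\Lambda_*(q)\}$.
\item[$(ii)$] If $\lambda_*=0$ then $\mathcal N=\{\sigma<\Lambda_*(q)\}\cup\{\sigma=\Lambda_*(q),\ q\notin\Q(\Omega)\}$.
\item[$(iii)$] If $\lambda_*<0$ then every pair $(q,\sigma)$ belongs to $\mathcal N$.
\end{enumerate}
\end{theorem}

Taking $v=1$ we see that $\Q(S^{N-1})=(-\infty,-1)$, so Theorem A is a special case. For proper cones the answer is different.

\begin{corollary}\label{c:Lip}
Let $\Omega\ne S^{N-1}$ and $d=\mathrm{dist}(\cdot,\partial\Omega)$. Assume that the boundary Hardy inequality $\|v/d\|_p\le C\|v\|_{W^{1,p}}$ holds on $W^{1,p}_0(\Omega)$. Let $\lambda_*=0$, $q\ne p-1$ and $\sigma=\Lambda_*(q)$. Then \eqref{e:MAIN} has a positive super-solution if and only if
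$$q<-1\quad\mbox{and}\quad\int_\Omega d^{-\frac{p(q+1)}{q+1-p}}\,d\omega<\infty.$$
In particular, for Lipschitz $\Omega$ it has one if and only if $-\frac{2p-1}{p-1}<q<-1$.
\end{corollary}

\begin{remark}
$(i)$ For $p=2$ and Lipschitz $\Omega$ the existence interval is $-3<q<-1$, so both inclusions in Theorem B are strict. The number $-3$ is the Lazer--McKenna threshold \cite{LM} for finite energy solutions of $-\Delta u=u^q$ in a bounded domain. The condition defining $\Q(\Omega)$ appears in that context in the work of Sun and Zhang \cite{SZ}. In \eqref{e:MAIN} it arises although no boundary or energy condition is imposed.
\smallskip\\
$(ii)$ For $\mu=0$, separable solutions were constructed by Tolksdorf \cite{T83} and Porretta and V\'eron \cite{PV} in smooth cones, and by Gkikas and V\'eron \cite{GV} in nonsmooth ones. Uniqueness of the exponent is proved in \cite{GV} for Lipschitz $\Omega$. Proposition \ref{p:exp} gives it for every $\Omega$, within the class $W^{1,p}_0(\Omega)$.
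\smallskip\\
$(iii)$ For $q\ne p-1$, scaling shows that existence does not depend on $\rho$ or $C_0$.
\end{remark}

We keep the scheme of \cite{LLM}: the nonlinearity is regarded as a potential and is estimated by Phragm\'en--Lindel\"of bounds. The radial barriers and the Pr\"ufer transformation used there are not available in cones, and two other arguments replace them. First, we prove Phragm\'en--Lindel\"of bounds in every cone with a loss of $(\log r)^\eps$, and show that this loss is harmless even on the critical line. Second, for $\lambda_*=0$ the equation on the critical line is variational and invariant under translations in $\log r$. Comparing a minimizer with its translate, a finite difference form of conservation of energy, gives both the necessity and the sufficiency of $q\in\Q(\Omega)$.

Section 2 transfers the problem to a cylinder and collects the basic tools. Section 3 contains an improved Hardy inequality, the Phragm\'en--Lindel\"of bounds and the proof of Proposition \ref{p:exp}. Theorem \ref{t:MAIN} and Corollary \ref{c:Lip} are proved in Section 4. The three appendices depend only on Section 2. They provide separable solutions, an estimate near the lateral boundary, and barriers.

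\section{Framework and auxiliary facts}

The letters $c,C$ denote positive constants which may change from line to line. We write $p'=p/(p-1)$ and $y^\pm=\max\{\pm y,0\}$. Functions in $W^{1,p}_0$ are extended by zero.

\paragraph{The equation on a cylinder.}
Put $t=\log r$. From now on $\nabla$ is the gradient on $\R\times S^{N-1}$ and $e_0$ is the unit vector in the direction of $t$. Let
$$A(a)=|a|^{p-2}a,\qquad A_0(a)=A(a)\cdot e_0,\qquad D_\gamma v=\nabla v+\gamma ve_0,\qquad\kappa_\gamma=p(\gamma_*-\gamma),$$
$$L_\gamma v=-\mathrm{div}\,A(D_\gamma v)+(\gamma+\kappa_\gamma)A_0(D_\gamma v)-\mu|v|^{p-2}v.$$
The substitution $u=e^{\gamma t}v$ turns \eqref{e:MAIN} into
\begin{equation}\label{e:cyl}
L_\gamma v=C_0\,e^{(\gamma(q-p+1)+p-\sigma)t}\,v^q .
\end{equation}
Functions on $\Omega$ are identified with functions independent of $t$. Thus the eigenvalue problem of Proposition \ref{p:exp} reads $L_\gamma\phi=\lambda\phi^{p-1}$. The operator $L_{\gamma_*}$ is the derivative of $\E/p$, where
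$$\E(y)=\int\big(|D_{\gamma_*}y|^p-\mu|y|^p\big)\,dt\,d\omega .$$
For $\varphi\in W^{1,p}_0(\Omega)$ and $0\le\theta\in C_c^\infty(0,1)$ we have, as $T\to\infty$,
\begin{equation}\label{e:long}
T^{-1}\E\big(\theta(t/T)\varphi\big)\to\int_0^1\theta^p\,dt\int_\Omega\big(|D_{\gamma_*}\varphi|^p-\mu|\varphi|^p\big)\,d\omega .
\end{equation}

\paragraph{Elementary inequalities.}
For vectors $a,b$ put $\varrho=|a|+|b|$ and
$$\Xi(a,b)=(A(a)-A(b))\cdot(a-b),\qquad P(a,b)=|b|^p+(p-1)|a|^p-pA(a)\cdot b.$$
It is well known that $\Xi$ and $P$ are both comparable to $\varrho^{p-2}|a-b|^2$, and that $|A(a)-A(b)|\le C\varrho^{p-2}|a-b|$. Consequently, for $\tau,\eps\in(0,1]$,
\begin{gather}
\varrho^p\le C(|b|^p+\Xi),\label{e:v1}\\
|a-b|\le\tau+C\tau^{-p}(1+|b|)\,\Xi,\label{e:v2}\\
|A(a)-A(b)|\le\eps(1+\varrho^p)+C_\eps P.\label{e:v3}
\end{gather}
For \eqref{e:v2} with $p<2$ use $\varrho^{2-p}\le2(1+|b|)(1+|a-b|)$. For the other two inequalities distinguish whether $|a-b|/\varrho$ is small or not. The Sobolev and H\"older inequalities give, for $E\subset S^{N-1}$,
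\begin{equation}\label{e:small}
\int_E|y|^l\le C|E|^{1/N}\int_{S^{N-1}}(|\nabla y|^l+|y|^l),\qquad l\in\{1,p\}.
\end{equation}

\paragraph{Harnack inequality and regularity.}
We use the standard local theory \cite{Serrin,Tru,T84,Giusti}. All constants in this paragraph are uniform for bounded $\gamma$. Fix a closed ball $K_0\subset\Omega$. For a positive super-solution $v$ of $L_\gamma v=0$ in $(t_0,\infty)\times\Omega$ put
$$m(t)=\min_{[t,t+1]\times K_0}v .$$
By the weak Harnack inequality there are $\eps_0,H>0$ such that, for $t,t'\ge t_0+3$ and every compact $K\subset\Omega$,
\begin{equation}\label{e:H}
\inf_{[t,t+1]\times K}v\ge c_Km(t),\qquad\|v\|_{L^{\eps_0}([t,t+1]\times K)}\le C_Km(t),\qquad m(t')\le e^{H(1+|t-t'|)}m(t).
\end{equation}
In particular, $v\le Cm(t)$ on at least half of $[t,t+1]\times K_0$.

Let $\Omega'\subseteq\Omega$ be open. If $w\ge0$ and $|L_\gamma w|\le B(1+w^{p-1})$ in $(t-1,t+2)\times\Omega'$, then $w$ satisfies interior $C^{1,\alpha}$ estimates. If also $(w-1)^+$ vanishes on the lateral boundary in the Sobolev sense, then the De Giorgi--Moser iteration applies to its zero extension. It gives
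\begin{equation}\label{e:sup}
\sup_{[t,t+1]\times\Omega'}w\le C\big(1+\|w\|_{L^p((t-1,t+2)\times\Omega')}\big),
\end{equation}
with $C$ independent of $\Omega'$. In particular, positive eigenfunctions are bounded and belong to $C^1(\Omega)$.

\paragraph{Picone-type inequalities.}
Let $G\subseteq\R\times\Omega$ be open, and let $0<v\in W^{1,p}_{loc}(G)\cap C(G)$ satisfy $L_\gamma v\ge Wv^{p-1}$. Here $W\in L^\infty_{loc}(G)$ and $W\ge-B$ for some $B\ge0$. Put $a=D_\gamma v/v$. Testing with $\eta v^{1-p}$, where $\eta\ge0$ is a bounded $W^{1,p}$ function with compact support, we get
\begin{equation}\label{e:Ric}
\int A(a)\cdot(\nabla\eta+p\gamma_*\eta e_0)-(p-1)\int|a|^p\eta\ \ge\ \int(\mu+W)\eta .
\end{equation}
Equality holds for solutions. The next two lemmas are versions of the inequalities of Picone and D\'iaz--Saa \cite{AH,DSaa}. The use of test functions depending on $\log(v/\Phi)$ follows \cite{MS,LLM}.

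\begin{lemma}\label{l:Pic}
For $0\le y\in W^{1,p}_0(G)$,
$$\int Wy^p\le\E(y),\qquad\int|a|^py^p\le C\int\big(|\nabla y|^p+(1+B)y^p\big),$$
where $C=C(N,p,\|\mu\|_\infty)$. If $v$ and $W$ are functions on $\Omega'\subseteq\Omega$, the same holds for $y\in W^{1,p}_0(\Omega')$, with all integrals taken over $\Omega'$.
\end{lemma}

\begin{proof}
For $\eta=y^p$ the left hand side of \eqref{e:Ric} is $\int\big(pA(ya)\cdot D_{\gamma_*}y-(p-1)|ya|^p\big)$. Apply Young's inequality, then density and Fatou's lemma.
\end{proof}

\begin{lemma}[\textsf{Comparison inequality}]\label{l:cmp}
Let $G=I\times\Omega'$, where $I$ is a bounded interval, and let $v$ be as above. Let $\Phi>0$ be a continuous solution of $L_\gamma\Phi=W_0\Phi^{p-1}$ in $G$, with $W_0$ locally bounded and bounded below. Put $b=D_\gamma\Phi/\Phi$. Let $0\le g\in W^{1,p}_{loc}\cap L^\infty(G)$ and $\Phi\nabla g\in L^p(G)$. Assume either that $\Phi\in W^{1,p}_0(G)$, or that $\Phi\in W^{1,p}_0(\Omega')$ and $g=0$ for $t$ near $\partial I$. Then
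$$\int e^{-\kappa_\gamma t}\Phi^pg\,\big(P(a,b)+W-W_0\big)\le\int e^{-\kappa_\gamma t}\Phi^p\,(A(a)-A(b))\cdot\nabla g .$$
\end{lemma}

\begin{proof}
For $\eta=e^{-\kappa_\gamma t}\Phi^pg$ we have $\nabla\eta+p\gamma_*\eta e_0=e^{-\kappa_\gamma t}\Phi^p(\nabla g+pgb)$. Subtract \eqref{e:Ric} for $\Phi$ from \eqref{e:Ric} for $v$. To justify this choice of $\eta$, first replace $\Phi$ in $\eta$ by compactly supported functions $0\le\Phi_n\le\Phi$ converging to $\Phi$ in $W^{1,p}$. By Lemma \ref{l:Pic}, $\Phi^p(\varrho^p+|W|+|W_0|)$ is integrable on the support of $g$, so we can pass to the limit.
\end{proof}

If $z=\log(v/\Phi)$ then $\nabla z=a-b$. Hence we may take $g=\theta(t)\Gamma(z)$, where $\theta$ is a Lipschitz cut-off and $\Gamma\ge0$ is bounded and Lipschitz. In this case
$$(A(a)-A(b))\cdot\nabla g=\theta\,\Gamma'(z)\,\Xi(a,b)+\theta'\,\Gamma(z)(A_0(a)-A_0(b)).$$

\paragraph{Variational inequalities.}
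Let $\gamma_n\to\gamma$ and $\eps_n\to\eps$ in $\R$. Then, in $W^{1,p}_0(\Omega')$,
\begin{equation}\label{e:S}
y_n\rightharpoonup y\quad\mbox{and}\quad\limsup\langle L_{\gamma_n}(\eps_n+y_n),y_n-y\rangle\le0\quad\mbox{imply}\quad y_n\to y .
\end{equation}
Indeed, by Rellich's theorem the pairing equals $\int\Xi(D_{\gamma_n}(\eps_n+y_n),D_\gamma(\eps+y))+o(1)$. Thus $L_\gamma$, plus any bounded continuous map into $L^{p'}$, is pseudomonotone. We recall that variational inequalities on closed convex sets, and in particular equations, are solvable for bounded coercive pseudomonotone operators \cite[Ch.~2, \S8]{Lions}. We also need a bound of Lewy--Stampacchia type.

\begin{lemma}\label{l:LS}
Let $g=ce^{-\delta t}$ on $G=(0,T)\times\Omega$, or $g=c$ on $G=\Omega$. Let $w=g+y$ with $0\le y\in W^{1,p}_0(G)$, and let $f\in L^{p'}(G)$. If $\nu:=L_\gamma w-f\ge0$ and $\langle\nu,y\rangle=0$, then $\nu\le(L_\gamma g-f)\one_{\{y=0\}}$.
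\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_c^\infty(G)$ and $\zeta=(1-y/\eps)^+$. Since $0\le\varphi(1-\zeta)\le C_\eps y$,
$$\langle\nu,\varphi\rangle=\langle\nu,\varphi\zeta\rangle=\langle L_\gamma w-L_\gamma g,\varphi\zeta\rangle+\int(L_\gamma g-f)\varphi\zeta .$$
Let $\eps\to0$. In the last pairing the terms without $\nabla\zeta$ tend to zero, because $D_\gamma w=D_\gamma g$ a.e.\ on $\{y=0\}$. By the monotonicity of $A$, the term with $\nabla\zeta$ is at most $|\gamma|\int_{\{0<y<\eps\}}|A(D_\gamma w)-A(D_\gamma g)|\varphi$, which also tends to zero.
\end{proof}

\section{Hardy inequality and Phragm\'en--Lindel\"of bounds}

\paragraph{An improved Hardy inequality.}
Let $\lambda_*=0$. Proposition \ref{p:sep} gives $0<\phi\in W^{1,p}_0(\Omega)$ with $L_{\gamma_*}\phi=0$. Put $b=D_{\gamma_*}\phi/\phi$. Let $\mathcal X$ be the set of functions $y\ge0$ such that $\theta(t)y\in W^{1,p}_0(\R\times\Omega)$ for all $\theta\in C_c^\infty(\R)$. For $y\in\mathcal X$ define
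$$\mathcal R(y)=P(yb,D_{\gamma_*}y)\ge0 .$$
Identity \eqref{e:Ric} for $\phi$, with $\eta=y(t,\cdot)^p$, shows that for a.e.\ $t$
\begin{equation}\label{e:slice}
\int_\Omega\mathcal R(y)\,d\omega=\int_\Omega\big(|D_{\gamma_*}y|^p-\mu y^p-A_0(b)\,\partial_t(y^p)\big)\,d\omega .
\end{equation}
Hence $\int\mathcal R(y)=\E(y)$ if $y$ vanishes for large $|t|$. Also, $\int\mathcal R$ and $\E$ have the same Euler--Lagrange operator.

\begin{theorem}[\textsf{Improved Hardy inequality}]\label{t:Hardy}
Let $\lambda_*=0$ and $\delta>0$. Then
$$\int e^{-\delta|t|}(|\nabla y|^p+y^p)\le C_\delta\int\big(\mathcal R(y)+\one_{\{t<0\}}y^p\big),\qquad\forall\,y\in\mathcal X .$$
\end{theorem}

\begin{proof}
Since $b\cdot e_0=\gamma_*$, we have $|A_0(b)|^{p'}\le\eps|b|^p+C_\eps$ for every $\eps>0$. So \eqref{e:slice}, Young's inequality and Lemma \ref{l:Pic} give
\begin{equation}\label{e:slice2}
\int_\Omega|\nabla y|^p\,d\omega\le C\int_\Omega(\mathcal R(y)+y^p)\,d\omega .
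\end{equation}
Put $n_j=\int_j^{j+1}\!\int_\Omega y^p$. We claim that
$$n_{j+1}\le e^{\delta/2}n_j+C_\delta\int_j^{j+2}\!\!\int_\Omega\mathcal R(y).$$
If not, after a translation there is a sequence of functions with $n_1=1$, $n_0\le e^{-\delta/2}$ and $\int_0^2\!\int_\Omega\mathcal R\to0$. By \eqref{e:slice2} a subsequence converges weakly in $W^{1,p}$ and strongly in $L^p$ on $(0,2)\times\Omega$. The integrand $\mathcal R$ is nonnegative and convex in the gradient, so the limit satisfies $\mathcal R(y)=0$. Then $D_{\gamma_*}y=yb$, whence $\partial_ty=0$ and $n_0=n_1$. This contradiction proves the claim. Iterate it from $j=-1$ and use \eqref{e:slice2}.
\end{proof}

\paragraph{Phragm\'en--Lindel\"of bounds.}
Now we drop the assumption $\lambda_*=0$. We suppose that $\gamma$, $\phi$ and $v$ satisfy
\begin{equation}\label{e:set}
0<\phi\in W^{1,p}_0(\Omega),\quad L_\gamma\phi=0;\qquad v>0,\quad L_\gamma v\ge Wv^{p-1}\ \mbox{ in }(0,\infty)\times\Omega,
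\end{equation}
where $v$ is continuous and $0\le W\in L^\infty_{loc}$.

\begin{theorem}[\textsf{Lower and upper bounds}]\label{t:PL}
Assume \eqref{e:set} and let $\eps>0$.
\begin{enumerate}
\item[$(i)$] If $\gamma\le\gamma_*$ then $m(t)\ge t^{-\eps}$ for all large $t$.
\item[$(ii)$] If $\gamma>\gamma_*$ then $m(t)\le t^{\eps}$ for all large $t$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:gain}
Assume \eqref{e:set} with $\gamma\ne\gamma_*$ and $W\ge c\min\{v^n,v^{-n}\}$ for some $n\ge0$. Then the relation $\log m(t)=o(\log t)$ as $t\to\infty$ is impossible.
\end{theorem}

For $\gamma\neq\gamma_*$ both theorems follow from one lemma. Put $\iota=\mathrm{sign}(\gamma_*-\gamma)$. Let $s>0$ be small and $|\gamma'-\gamma|\le s$. Take $K$, $\alpha$, $\Omega_s$, $W_0$ and the barrier $\Phi$ from Proposition \ref{p:bar}. The function $\tilde v=e^{(\gamma-\gamma')t}v$ satisfies $L_{\gamma'}\tilde v\ge W\tilde v^{p-1}$. Define $\tilde m$ from $\tilde v$ as before, and set
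$$z=\log(\tilde v/\Phi),\qquad k(t)=\inf_{[t,t+1]\times\Omega_s}z,\qquad R=\lceil\log^2s\rceil .$$
Let $t\ge2R$. Apply Proposition \ref{p:bdry} to $v$ and $\phi$, with $s/2$ in place of $s$. Since $\phi>s$ in $\Omega_s$, it gives $\tilde v\ge c_\eps s^{1+\eps}\tilde m(t)$ on $[t,t+1]\times\Omega_s$. Applied to $\tilde v$ and $\Phi$, it gives $\tilde v\ge c_\eps s^\eps\tilde m(t)(\Phi-s)$ on the same set. Add the two bounds and recall that $\Phi\ge c$ on $K_0$. For every $\eps>0$ and all $s<s(\eps)$ we obtain
\begin{equation}\label{e:km}
|k(t)-\log\tilde m(t)|\le\eps\log(1/s),\qquad\tilde v\ge s^2\tilde m(t)\ \mbox{ on }[t,t+1]\times\Omega_s .
\end{equation}

\begin{lemma}\label{l:step}
Let $s$ be sufficiently small and $t_0\ge3R$. Assume one of the following:
\begin{enumerate}
\item[$(a)$] $\tau=s^{\alpha/(2p)}$;
\item[$(b)$] $\tau=s^2$, and $W\ge s^\alpha$ at the points of $(t_0-2R,t_0+2R)\times K$ where $z<k(t_0)$.
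\end{enumerate}
Then $k(t_0+\iota)\ge k(t_0)-2R\tau$.
\end{lemma}

\begin{proof}
We treat $\iota=1$, so that $\kappa:=\kappa_{\gamma'}\ge c>0$. For $\iota=-1$ reverse the direction of $t$. Translate $[t_0,t_0+1]$ to $[-1,0]$, and multiply $\tilde v$ by a constant so that $k(-1)=0$. Put $\delta=s^\alpha$ in case $(a)$ and $\delta=0$ in case $(b)$. In both cases $\delta\tau^{-p}\le s^{\alpha/2}$, and $W-W_0\ge-\delta\one_K$ on $\{z<0,\ -1<t<R+1\}$.

Let $a=D_{\gamma'}\tilde v/\tilde v$ and $b=D_{\gamma'}\Phi/\Phi$. On $U=(0,R)\times\Omega_s$ consider the measure $d\nu=e^{-\kappa t}\Phi^p(1+|b|)^{-1}dt\,d\omega$. For $j\ge0$ put
$$\nu_j=\nu\{z<-j\tau\},\qquad U_j=U\cap\{-(j+1)\tau<z<-j\tau\},\qquad\Gamma_j=\min\{1,(-z/\tau-j)^+\}.$$
Use Lemma \ref{l:cmp} with $g=\theta\Gamma_j$, where $\theta=1$ on $[0,R]$ and $\theta=0$ outside $(-1,R+1)$. Note that $\Gamma_j=0$ for $-1\le t\le0$, that $|b|\le C$ on $K$, and that $\int_R^{R+1}\!\int_{\Omega_s}\Phi^p\varrho^p\le C$ by Lemma \ref{l:Pic}. Therefore
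$$\frac1\tau\int_{U_j}e^{-\kappa t}\Phi^p\,\Xi(a,b)\le C\delta\nu_j+Ce^{-\kappa R}.$$
Integration by parts in $t$ gives $\kappa\int\Gamma_j\,d\nu\le\int|\partial_t\Gamma_j|\,d\nu$. Using \eqref{e:v2} with $\tau\min\{1,\kappa/4\}$ in place of $\tau$, we get
$$\kappa\nu_{j+1}\le\frac1\tau\int_{U_j}|a-b|\,d\nu\le\frac\kappa4\nu_j+C\tau^{-p}(\delta\nu_j+e^{-\kappa R}).$$
Thus $\nu_{j+1}\le\frac12\nu_j+Cs^{-2p}e^{-\kappa R}$ for small $s$. As $\nu_0\le C$, it follows that $\nu_R\le e^{-cR}$.

Let $E$ be the subset of $(-1,2)\times\Omega_s$ where $e^{R\tau}\tilde v<\Phi$. Then $E\subset U$, and the Cauchy--Schwarz inequality gives $\int_E\Phi^p\le C\nu_R^{1/2}$. This is smaller than any fixed power of $s$. So Lemma \ref{l:DG} yields $\Phi-e^{R\tau}\tilde v\le s^5$ on $[0,1]\times\Omega_s$. Further, $\tilde m(0)\ge c\,\tilde m(-1)\ge c$, so $\tilde v\ge s^3$ on this set by \eqref{e:km}. Hence $\Phi\le(e^{R\tau}+s^2)\tilde v\le e^{2R\tau}\tilde v$ there.
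\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PL}]
Put $\iota=1$ if $\gamma=\gamma_*$. We show that for every $\eps>0$ and all large integers $T$,
\begin{equation}\label{e:sqrt}
\iota\log\frac{m(T)}{m(T')}\ge-\eps\log T,\qquad\mbox{where }T'=\lfloor\sqrt T\rfloor .
\end{equation}
Iteration of \eqref{e:sqrt} gives $\iota\log m(T)\ge-2\eps\log T-C_\eps$. In view of \eqref{e:H} this proves the theorem.

\emph{Case $\gamma\ne\gamma_*$.} Take $\gamma'=\gamma$ and define $s$ by $s^{\alpha/(2p)}=T^{-2}$. Then $R=O(\log^2T)$. Applying Lemma \ref{l:step}$(a)$ at most $T$ times, we get $\iota(k(T)-k(T'))\ge-1$. Now \eqref{e:sqrt} follows from \eqref{e:km}.

\emph{Case $\gamma=\gamma_*$.} We use Lemma \ref{l:cmp} with $\Phi=\phi$ and $\kappa_\gamma=0$. By Lemma \ref{l:Pic}, $\int_n^{n+1}\!\int_\Omega\phi^p\varrho^p\le C$ for $n\ge1$. So the choice $g=\theta(t)$ gives
\begin{equation}\label{e:fin}
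\int_2^\infty\!\!\int_\Omega\phi^p\,(P(a,b)+W)<\infty .
\end{equation}
By \eqref{e:v3} it follows that $\int_n^{n+1}\!\int_\Omega\phi^p|A(a)-A(b)|\to0$ as $n\to\infty$.

Suppose that \eqref{e:sqrt} fails for a large $T$. Normalize $v$ so that $m(T')=T^{\eps/2}$; then $m(T)<T^{-\eps/2}$. Put $s=T^{-p-1}$, $z=\log(v/\phi)$ and $\Gamma=\min\{z^-,1\}$. By Proposition \ref{p:bdry}, $v\ge2(\phi-s)$ on $[T',T'+1]\times\Omega$. So $\Gamma=0$ at the points of this set where $\phi\ge2s$. Take $g=\theta\Gamma$, where $\theta$ rises from $0$ to $1$ on $[T',T'+1]$ and returns to $0$ on $[n,n+1]$. Letting $n\to\infty$, we obtain
$$\int_{\{t>T'+1,\ -1<z<0\}}\phi^p\,\Xi\le Cs\int_{T'}^{T'+1}\!\!\int_\Omega(\phi\varrho)^{p-1}\le Cs .$$
On the other hand, $\Gamma=0$ on $\{T'+1\}\times K_0$, while $\Gamma=1$ on at least half of $[T,T+1]\times K_0$ by \eqref{e:H}. Together with \eqref{e:v2} this gives, for all $\tau\in(0,1]$,
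$$c\le\int_{T'+1}^{T+1}\!\!\int_{K_0}|\partial_t\Gamma|\le CT\tau+C\tau^{-p}s .$$
Taking $\tau$ to be a small multiple of $1/T$, we get $c\le C/T$. This is false for large $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gain}]
Suppose that $\log m(t)=o(\log t)$. For a large integer $T$ take $s=T^{-1/2}$ and $\gamma'=\gamma+\iota s$. Let $T\le t_0\le2T$. At a point of $(t_0-2R,t_0+2R)\times K$ where $z<k(t_0)$ we have
$$c\,m(t)\le v\le Ce^{2sR}m(t_0).$$
At such points $v=T^{o(1)}$, and so $W\ge s^\alpha$. Lemma \ref{l:step}$(b)$ now gives
$$\iota(k(2T)-k(T))\ge-2Rs^2T=-2R\ge-C\log^2T .$$
But $k(t)=-\iota st+O(\log T)$ on $[T,2T]$ by \eqref{e:km}. So the left hand side equals $-\sqrt T+O(\log T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}]
Existence, and uniqueness for $\gamma=\gamma_*$, are contained in Proposition \ref{p:sep}. Let $L_\gamma\phi=\lambda\phi^{p-1}$ and $L_{\gamma_1}\phi_1=\lambda_1\phi_1^{p-1}$ with positive eigenfunctions, where $\gamma\ne\gamma_*$ and $\lambda_1\ge\lambda$. After replacing $\mu$ by $\mu+\lambda$, condition \eqref{e:set} holds for $v=e^{(\gamma_1-\gamma)t}\phi_1$ and $W=\lambda_1-\lambda$. If $\gamma_1=\gamma$, Theorem \ref{t:gain} forces $\lambda_1=\lambda$. This proves uniqueness. In general Theorem \ref{t:PL} gives $\iota(\gamma_1-\gamma)\ge0$. This proves strict monotonicity on each side of $\gamma_*$.

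Let $\gamma_n\to\gamma$, and normalize the corresponding eigenfunctions by $\|\phi_n\|_p=1$. Since $\lambda(\gamma_n)\le\lambda_*$, testing with $\phi_n$ shows that $\lambda(\gamma_n)$ and $\|\nabla\phi_n\|_p$ are bounded. By \eqref{e:S}, every limit point of $\lambda(\gamma_n)$ is an eigenvalue of $L_\gamma$ with a positive eigenfunction. So $\lambda$ is continuous. Finally, $|D_\gamma\phi|/\phi\ge|\gamma|$, and Lemma \ref{l:Pic} with a fixed $y$ gives $|\gamma|^p\le C(1+\lambda(\gamma)^-)$.
\end{proof}

\section{Proof of Theorem \ref{t:MAIN}}

If \eqref{e:MAIN} has a positive super-solution, then Lemma \ref{l:Pic} and \eqref{e:long} give $\lambda_*\ge0$. This proves $(iii)$, and from now on $\lambda_*\ge0$.

A super-solution in $\{r>1\}$ remains one when $\sigma$ decreases. So nonexistence on the critical line implies nonexistence below it. Let $q\ne p-1$ and $\sigma=\gamma(q-p+1)+p$. After a translation in $t$ and multiplication by a constant, a super-solution of \eqref{e:cyl} satisfies
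\begin{equation}\label{e:aut}
L_\gamma v\ge v^q=Wv^{p-1}\quad\mbox{in }(-5,\infty)\times\Omega,\qquad W=v^{q-p+1}.
\end{equation}
Lemma \ref{l:Pic}, applied to the translates of a fixed test function, gives
\begin{equation}\label{e:W}
\int_t^{t+1}\!\!\int_{K_0}W\le C\qquad\mbox{for all large }t.
\end{equation}

\subsection{Nonexistence: super-homogeneous case $q\ge p-1$}

If $q=p-1$ and $\sigma<p$, then \eqref{e:W} holds with $W=C_0e^{(p-\sigma)t}$, which is absurd. Let $q>p-1$, and let $v$ satisfy \eqref{e:aut} with $\gamma=\gamma_-$. By Theorem \ref{t:PL}$(i)$ and \eqref{e:W}, $t^{-\eps}\le m(t)\le C$ for every $\eps>0$ and all large $t$. For $\lambda_*>0$ this contradicts Theorem \ref{t:gain}. For $\lambda_*=0$ it gives $W\ge t^{-1/2}$ on $K_0$ for large $t$, which contradicts \eqref{e:fin}.

\subsection{Nonexistence: sub-homogeneous case $q<p-1$}

\paragraph{Case $\lambda_*>0$.}
Let $v$ satisfy \eqref{e:aut} with $\gamma=\gamma_+$. Since $v\le Cm(t)$ on half of $[t,t+1]\times K_0$, estimate \eqref{e:W} gives $m(t)\ge c$. Theorem \ref{t:PL}$(ii)$ gives $m(t)\le t^\eps$ for every $\eps>0$ and all large $t$. This again contradicts Theorem \ref{t:gain}.

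\paragraph{Case $\lambda_*=0$.}
If $\sigma<\Lambda_*(q)$, then $\sigma=\gamma(q-p+1)+p$ with $\gamma>\gamma_*$. A super-solution remains one when $\mu$ is replaced by the smaller potential $\mu+\lambda(\gamma)$. For that potential $\gamma_+=\gamma$, so the previous case applies. It remains to consider the critical line.

\begin{proposition}\label{p:nec}
Let $\lambda_*=0$ and $q<p-1$. If some $v>0$ satisfies \eqref{e:aut} with $\gamma=\gamma_*$, then $q\in\Q(\Omega)$.
\end{proposition}

\begin{proof}
For $\delta\in(0,1]$ define
$$f(w)=\min\{w^q,(1+w)^{-1}\}\quad\mbox{if }q\ge-1,\qquad f(w)=(w+\delta)^q\quad\mbox{if }q<-1,$$
and let $F(w)=\int_0^wf$. In both cases $f$ is bounded, $0<f(w)\le w^q$ for $w>0$, $f\le1$ on $[1,\infty)$, and $f(w)/w^{p-1}\to\infty$ as $w\to0$. For $T>5$ put $h(t)=(1-t/T)\one_{(3,T)}(t)$. \emph{The constants below do not depend on $T$ or $\delta$.}

\emph{Step 1: a minimizer below $v$.} By Theorem \ref{t:Hardy} the functional
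$$J(w)=\frac1p\E(w)-\int hF(|w|)$$
is coercive on $W^{1,p}_0((0,T)\times\Omega)$. It takes negative values, so it has a nonzero minimizer $w\ge0$. Nonnegative variations show that $L_{\gamma_*}w\ge0$. Hence $w$ is locally bounded away from zero, solves $L_{\gamma_*}w=hf(w)$, and is continuous. Apply Lemma \ref{l:cmp} with $\Phi=w$ and $g=\min\{1,(\log(v/w))^-\}$. On $\{v<w\}$ we have $W-W_0\ge v^{q-p+1}-w^{q-p+1}>0$. Therefore $w\le v$.

\emph{Step 2: a bound near $t=0$.} We claim that
\begin{equation}\label{e:loc}
\int_0^4\!\!\int_\Omega w^p+\int_0^2\!\!\int_\Omega|\nabla w|^p\le C .
\end{equation}
Let $y=(w-j)^+$ with $j\ge1$, and let $\zeta\ge0$ be locally Lipschitz on $\R\times S^{N-1}$. Testing with $\zeta^py$ and using $f\le1$ on $[1,\infty)$, we get
\begin{equation}\label{e:Cac}
\int|\nabla(\zeta y)|^p\le C\int_{\{w>j\}}(\zeta^pw^p+|\nabla\zeta|^py^p).
\end{equation}
So the zero extension of $w$ lies in a De Giorgi class. Locally it is bounded by $C(1+\|w\|_{L^{\eps_0}})$, see \cite[Ch.~7]{Giusti}. Since $w\le v$, \eqref{e:H} gives $w\le C_Ke^{Ht}$ on $(0,T)\times K$ for every compact $K\subset\Omega$.

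Now take $j=1$ and $\zeta=e^{-(H+1)t}\zeta_0(\omega)$, where $0\le\zeta_0\le1$, $\zeta_0=0$ on $K$, and $\zeta_0=1$ outside a compact subset of $\Omega$. Then \eqref{e:Cac} gives
$$\int|\nabla(\zeta y)|^p\le C\int(\zeta y)^p+C_K,$$
with $C$ independent of $K$. If $|\Omega\setminus K|$ is small, \eqref{e:small} on each section yields $\int(\zeta y)^p\le C_K$. This bounds the first term of \eqref{e:loc}. The bound for the second term follows from Caccioppoli's inequality, because $L_{\gamma_*}w=0$ for $t<3$.

\emph{Step 3: comparison with a translate.} Let $\hat w(t,\omega)=\min\{t,1\}\,w(t+1,\omega)$ for $t>0$. This is an admissible competitor, and $\E(\hat w)\le\E(w)+C$ by \eqref{e:loc}. So $J(w)\le J(\hat w)$ implies $\int(h(t-1)-h(t))F(w)\le C$. Consequently,
\begin{equation}\label{e:shift}
\frac1T\int_4^T\!\!\int_\Omega F(w)\le\int_3^4\!\!\int_\Omega F(w)+C .
\end{equation}
Let $\phi>0$ be an eigenfunction for $\gamma_*$ and let $0\le\theta\in C_c^\infty(0,1)$. Lemma \ref{l:Pic} and \eqref{e:long} give
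$$\frac1T\int h\,\frac{f(w)}{w^{p-1}}\,\theta(t/T)^p\phi^p\to0\qquad\mbox{as }T\to\infty .$$
Hence, for fixed $\delta$ and $B$, the subset of $(0,T)\times\Omega$ where $w\le B$ has measure $o(T)$. So the lower limit of the left hand side of \eqref{e:shift}, as $T\to\infty$, is at least $|\Omega|F(\infty)$.

\emph{Step 4: conclusion.} If $q\ge-1$ then $F(\infty)=\infty$. But $F(w)\le w$, so the right hand side of \eqref{e:shift} is bounded by \eqref{e:loc}. This contradiction shows that $q<-1$.

Now $F(\infty)-F(w)=(w+\delta)^{q+1}/|q+1|$. For $T=T(\delta)$ large, \eqref{e:shift} therefore gives
$$\int_3^4\!\!\int_\Omega(w+\delta)^{q+1}\le C .$$
Test the equation with $\theta^pw$, where $0\le\theta\in C_c^\infty(3,4)$ is fixed and nonzero. Since $wf(w)\le(w+\delta)^{q+1}$, we get $\int\theta^p|\nabla w|^p\le C$. So some section $v_\delta=w(t_\delta,\cdot)\in W^{1,p}_0(\Omega)$ satisfies
$$\|v_\delta\|_{W^{1,p}(\Omega)}^p+\int_\Omega(v_\delta+\delta)^{q+1}\le C .$$
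Along a sequence $\delta\to0$, $v_\delta$ converges weakly and a.e.\ to some $v_0\in W^{1,p}_0(\Omega)$. Fatou's lemma gives $\int_\Omega v_0^{q+1}\le C$.
\end{proof}

\subsection{Existence}

\paragraph{Case $\lambda_*>0$.}
Let $\sigma>\Lambda_*(q)$. Choose $\gamma\in(\gamma_-,\gamma_+)$ with $\sigma>\gamma(q-p+1)+p$. Since $\lambda(\gamma)>0$, Proposition \ref{p:sep} gives a function $\Psi$ with $c\le\Psi\le C$ and $L_\gamma\Psi\ge c$. It is a super-solution of \eqref{e:cyl} for large $t$.

\paragraph{Case $\lambda_*=0$, $\sigma>\Lambda_*(q)$.}
Let $\delta>0$ and $g=e^{-\delta t}$. Consider the functional
$$J(y)=\frac1p\E(g+y)-\int gy,\qquad0\le y\in W^{1,p}_0((0,T)\times\Omega),$$
where the integrals are taken over $(0,T)\times\Omega$. Put $I=\int g(|\nabla y|^p+y^p)$. We have
$$|\E(g+y)-\E(y)|\le C\int g\,(g+y+|\nabla y|)^{p-1}\le C(1+I^{1/p'}).$$
So Theorem \ref{t:Hardy} gives $J(y)\ge cI-C$, uniformly in $T$. Since $J(0)\le C$, there is a minimizer $y_T$, and it satisfies $I\le C$. By Lemma \ref{l:LS}, $w_T=g+y_T$ satisfies $g\le L_{\gamma_*}w_T\le C$. By \eqref{e:sup} and the interior estimates, a subsequence converges in $C^1_{loc}$ as $T\to\infty$. The limit satisfies
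$$e^{-\delta t}\le w\le Ce^{\delta t},\qquad L_{\gamma_*}w\ge e^{-\delta t}\ge c\,e^{-\delta(1+|q|)t}w^q\qquad(t>1).$$
If $\delta(1+|q|)<\sigma-\Lambda_*(q)$, then $w$ is a super-solution of \eqref{e:cyl} for large $t$.

\paragraph{Case $\lambda_*=0$, $\sigma=\Lambda_*(q)$.}
Here we prove the converse of Proposition \ref{p:nec}.

\begin{proposition}\label{p:suf}
Let $\lambda_*=0$ and $q\in\Q(\Omega)$. Then $L_{\gamma_*}w=w^q$ has a positive solution in $(0,\infty)\times\Omega$.
\end{proposition}

\begin{proof}
Put $\beta=-q-1>0$, and choose $0\le v_0\in W^{1,p}_0(\Omega)$ with $\int_\Omega v_0^{-\beta}<\infty$. For $\eps\in(0,1]$ let $h_\eps(t)=\min\{e^t,e^{-\eps t}\}$ and
$$J_\eps(w)=\frac1p\int\big(\mathcal R(w)+\one_{\{t<0\}}w^p\big)+\frac1\beta\int h_\eps w^{-\beta},\qquad w\in\mathcal X .$$
By Lemma \ref{l:Pic}, $J_\eps(e^{-\delta|t|}v_0)<\infty$ if $0<\delta\beta<\eps$. Theorem \ref{t:Hardy}, lower semicontinuity and Fatou's lemma provide a minimizer $w_\eps$. Since $h_\eps\ge h_1$,
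$$J_\eps(\max\{w_\eps,w_1\})+J_1(\min\{w_\eps,w_1\})\le J_\eps(w_\eps)+J_1(w_1).$$
So $\max\{w_\eps,w_1\}$ also minimizes $J_\eps$, and we may assume that $w_\eps\ge w_1$. Nonnegative variations and the weak Harnack inequality show that each minimizer is locally bounded away from zero. Hence it solves
$$L_{\gamma_*}w_\eps=\big(h_\eps w_\eps^{q-p+1}-\one_{\{t<0\}}\big)w_\eps^{p-1}\quad\mbox{in }\R\times\Omega .$$
As $w_\eps\ge w_1$, the coefficient in brackets is locally bounded, uniformly in $\eps$.

Now compare $w_\eps$ with $w_\eps(t-1,\omega)$. The integral of $\mathcal R$ does not change under translation, so
$$\frac1p\int_{-1}^0\!\int_\Omega w_\eps^p\le\frac1\beta\int\big(h_\eps(t+1)-h_\eps(t)\big)w_\eps^{-\beta}\le\frac e\beta\int h_1w_1^{-\beta}<\infty .$$
Here we used that $h_\eps(t+1)-h_\eps(t)$ is negative for $t\ge0$ and at most $e^{t+1}$ for $t<0$. By Harnack's inequality the functions $w_\eps$ are locally uniformly bounded. Along a sequence $\eps\to0$ they converge in $C^1_{loc}$ to some $w\ge w_1$. Since $h_\eps\to1$ for $t>0$, this is the required solution.
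\end{proof}

All cases of Theorem \ref{t:MAIN} are now established.

\begin{proof}[Proof of Corollary \ref{c:Lip}]
Let $\beta=-q-1>0$ and $l=\frac{p\beta}{p+\beta}=\frac{p(q+1)}{q+1-p}$. H\"older's inequality gives
$$\int_\Omega d^{-l}\le\Big(\int_\Omega|v/d|^p\Big)^{\frac\beta{p+\beta}}\Big(\int_\Omega|v|^{-\beta}\Big)^{\frac p{p+\beta}}.$$
So $q\in\Q(\Omega)$ implies $d^{-l}\in L^1(\Omega)$. Conversely, let $d^{-l}\in L^1(\Omega)$ and $v=d^{p/(p+\beta)}$. Then $v$ vanishes continuously on $\partial\Omega$ and $|\nabla v|^p\le d^{-l}=v^{-\beta}$. Hence $v\in W^{1,p}_0(\Omega)$ and $q\in\Q(\Omega)$. Lipschitz domains satisfy the boundary Hardy inequality. For them $d^{-l}\in L^1(\Omega)$ exactly when $l<1$, that is, when $\beta<p'$.
\end{proof}

\appendix

\section{Appendix: Separable solutions}

\begin{proposition}\label{p:sep}
For every $\gamma\in\R$ there are $\lambda\in\R$ and $0<\phi\in W^{1,p}_0(\Omega)$ with the following properties.
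\begin{enumerate}
\item[$(i)$] $L_\gamma\phi=\lambda\phi^{p-1}$.
\item[$(ii)$] For every $\lambda'<\lambda$ there is $\Psi\in C^1(\Omega)$ with $0<\inf\Psi\le\sup\Psi<\infty$ and $L_\gamma\Psi\ge\lambda'\Psi^{p-1}$.
\end{enumerate}
Every pair satisfying $(i)$ has $\lambda\le\lambda_*$, with equality if $\gamma=\gamma_*$.
\end{proposition}

\begin{proof}
The bound $\lambda\le\lambda_*$ follows from Lemma \ref{l:Pic}. For $\gamma=\gamma_*$, testing with $\phi$ gives the opposite bound.

Let $\eps\in(0,1]$. On the cone $\{y\ge0\}$ of $W^{1,p}_0(\Omega)$ consider the operator
$$y\mapsto L_\gamma\Psi+M\Psi^{p-1}-(\Psi/\|\Psi\|_p)^{p-1},\qquad\Psi=\eps+y .$$
It is bounded and pseudomonotone. For large $M$ it is coercive, uniformly in $\eps$. Solving the variational inequality we obtain functions $y_\eps\ge0$, bounded in $W^{1,p}_0(\Omega)$, such that
$$\nu_\eps:=L_\gamma\Psi_\eps-\lambda_\eps\Psi_\eps^{p-1}\ge0,\qquad\langle\nu_\eps,y_\eps\rangle=0,$$
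where $\Psi_\eps=\eps+y_\eps$ and $\lambda_\eps=\|\Psi_\eps\|_p^{1-p}-M$. Lemma \ref{l:LS} gives $\nu_\eps\le C\eps^{p-1}$. So $\Psi_\eps$ is bounded and belongs to $C^1(\Omega)$. Lemma \ref{l:Pic} gives $\lambda_\eps\le\lambda_*$, and hence $\|\Psi_\eps\|_p\ge c$.

By \eqref{e:S}, along a sequence $\eps\to0$ we have $\lambda_\eps\to\lambda$ and $y_\eps\to\phi\ne0$ strongly. The limit satisfies $(i)$ and is positive by Harnack's inequality. In $(ii)$ take $\Psi=\Psi_\eps$ with $\eps$ small.
\end{proof}

\section{Appendix: Estimates near the lateral boundary}

A boundary Harnack principle is not available for general $\Omega$, and we prove a weak substitute. The iteration in Proposition \ref{p:bdry} is modelled on the proof of the linear boundary Harnack principle by De Silva and Savin \cite{DS}. Lemma \ref{l:DG} replaces linearity. It is close in spirit to the De Giorgi argument by which Hara \cite{Hara} recently obtained the boundary Harnack principle for $p$-harmonic functions in uniform domains.

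In this appendix $B\ge1$, $|\gamma|\le B$, the set $\Omega'\subseteq\Omega$ is open, and
$$\Phi\in W^{1,p}_0(\Omega')\cap C(\Omega'),\qquad0<\Phi\le B,\qquad L_\gamma\Phi\le B\Phi^{p-1}\ \mbox{ in }\Omega'.$$
Constants may depend on $B$, but not on $\gamma$, $\Omega'$, $\Phi$ or $v$.

\begin{lemma}\label{l:DG}
Let $v>0$ be a super-solution of $L_\gamma v=0$ in $(-2,3)\times\Omega$. Let $E$ be the subset of $(-1,2)\times\Omega'$ where $v<\Phi$. If $\Phi\le S$ on $E$, then
$$\sup_{[0,1]\times\Omega'}(\Phi-v)\le CS\Big(\int_E\Big(\frac{\Phi-v}S\Big)^p\Big)^{\vartheta}\le CS|E|^\vartheta,\qquad\vartheta=\vartheta(N,p)>0.$$
\end{lemma}

\begin{proof}
In this proof we use the Euclidean variable $x$ and the Euclidean gradient. Put $\psi=cr^\gamma\Phi/S$ and $u=cr^\gamma v/S$, with $c=e^{-2B}$. Then $u<\psi\le1$ on $E$. So the potential terms in $-\Delta_p\psi\le C\psi^{p-1}$ and $-\Delta_pu\ge-Cu^{p-1}$ are bounded on $E$. By Lemma \ref{l:Pic}, $|\nabla u|\le\psi|\nabla\log u|\in L^p(E)$.

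Let $y=(\psi-u)^+$ and $\varrho=|\nabla\psi|+|\nabla u|$. For $n\ge2p$ and a cut-off $\theta(r)\ge0$ supported in $(e^{-1},e^2)$, set
$$X=\int_E\theta^py^{n-2}\varrho^{p-2}|\nabla y|^2,\qquad Y=\int_E\theta^py^n\varrho^p,\qquad Z=\int_Ey^{n-p}(\theta^p+|\nabla\theta|^p).$$
Test the difference of the two inequalities with $\theta^py^{n-1}$. Next, test the inequality for $\psi$ with $\theta^p\psi y^n$. Both choices are justified by approximating $\Phi$ from below by compactly supported functions. Since $y\le\psi\le1$ on $E$, we obtain
\begin{align*}
X&\le C(Z+Y^{1/p'}Z^{1/p}),\\
\int_E\theta^py^n|\nabla\psi|^p&\le n\sqrt{XY}+C(Z+Y^{1/p'}Z^{1/p}).
\end{align*}
By \eqref{e:v1}, $Y$ is at most a constant times the sum of the two left hand sides. Young's inequality gives $Y\le Cn^{2p}Z$. Apply the Sobolev inequality to $\theta y^{1+n/p}$. With $\chi=\frac N{N-1}$,
$$\Big(\int\theta^{p\chi}y^{(n+p)\chi}\Big)^{1/\chi}\le Cn^{3p}\int y^{n-p}(\theta^p+|\nabla\theta|^p).$$
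Let $l_0=p$ and $l_{j+1}=\chi(l_j+2p)$. Let $I_j$ be the integral of $y^{l_j}$ over $-2^{-j}<\log r<1+2^{-j}$. Then $I_{j+1}\le(C^{j+1}I_j)^\chi$, so $I_j^{1/\chi^j}\le CI_0$. The ratio $\chi^j/l_j$ has a positive limit $\vartheta$. Hence $y\le(CI_0)^\vartheta$ for $1\le r\le e$.
\end{proof}

\begin{proposition}\label{p:bdry}
Let $v>0$ be a super-solution of $L_\gamma v=0$ in $(0,\infty)\times\Omega$. For every $\eps>0$ there is $c_\eps>0$ such that
$$v\ge c_\eps s^\eps\,m(t)\,(\Phi-s)\quad\mbox{on }[t,t+1]\times\Omega',$$
whenever $0<s<1$ and $t\ge\log(B/s)+5$.
\end{proposition}

\begin{proof}
Let $l=\max\{1,(H+1)/\eps\}$ and $n=\lceil l^{-1}\log(B/s)\rceil$. For $0\le j\le n$ let $I_j=[t-n+j,\,t+1+n-j]$. Let $K\subset\Omega$ be a compact set to be chosen. By \eqref{e:H} there is $C_K$ such that $\hat v=C_Ke^{Hn}v/m(t)$ satisfies $\hat v\ge B$ on $I_0\times K$. Put
$$d_j=\sup_{I_j\times\Omega'}(\Phi-2^j\hat v)^+,\qquad\mbox{so that }d_0\le B .$$
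At a point of $I_j\times\Omega'$ where $2^{j+1}\hat v<\Phi$, we have $\omega\notin K$ and $\Phi\le d_j+\Phi/2$. So Lemma \ref{l:DG} applies to $2^{j+1}\hat v$, with $S=2d_j$, around each unit subinterval of $I_{j+1}$. It gives $d_{j+1}\le C|\Omega\setminus K|^\vartheta d_j$. Choose $K$ so that the factor is at most $e^{-l}$. Then $d_n\le Be^{-ln}\le s$, that is, $2^n\hat v\ge\Phi-s$ on $I_n\times\Omega'$. It remains to note that $(2e^H)^n\le Cs^{-\eps}$.
\end{proof}

\section{Appendix: Barriers}

\begin{proposition}\label{p:bar}
Let $0<\phi\in W^{1,p}_0(\Omega)$ and $L_\gamma\phi=0$. There are a compact set $K$ with $K_0\subseteq K\subseteq\Omega$, and constants $\alpha\in(0,1]$ and $C$, with the following property. For all small $s>0$ and $|\gamma'-\gamma|\le s$ there are a domain $\Omega_s$ with $K\subseteq\Omega_s\subseteq\{\phi>s\}$ and a function $0<\Phi\in W^{1,p}_0(\Omega_s)\cap C^1(\Omega_s)$ such that
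\begin{gather*}
L_{\gamma'}\Phi=W_0\Phi^{p-1}\ \mbox{ in }\Omega_s,\qquad-C\le W_0\le s^\alpha\one_K,\\
\|\Phi\|_\infty+\|\nabla\Phi\|_p\le C,\qquad\Phi^{-1}+|\nabla\Phi|\le C\ \mbox{ on }K.
\end{gather*}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $K\supseteq K_0$ be a finite union of closed balls in $\Omega$ with $|\Omega\setminus K|$ small, and let $M$ be large. In this proof $C$ denotes constants independent of $K$, $M$ and $s$, while $C'$ may depend on $K$ and $M$. For small $s$, a fixed neighbourhood of $K$ lies in one component $\Omega_s$ of $\{\phi>s\}$.

We have $\langle L_{\gamma'}y,y\rangle\ge\frac12\|\nabla y\|_p^p-C\|y\|_p^p$. So, by \eqref{e:small}, the operator in
$$L_{\gamma'}\Phi+M\one_K|\Phi|^{p-2}\Phi=M\one_K\phi^{p-1},\qquad\Phi\in W^{1,p}_0(\Omega_s),$$
is coercive, uniformly in $s$. Hence a solution exists. Testing with $\Phi^-$ gives $\Phi\ge0$, and then $\Phi>0$ by the weak Harnack inequality. By coercivity, \eqref{e:sup} and the interior estimates, $\Phi$ is bounded in $W^{1,p}\cap L^\infty(\Omega_s)$ and in $C^1(K)$, uniformly in $s$. The equation has the required form, with
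$$W_0=M\one_K\big((\phi/\Phi)^{p-1}-1\big).$$
It remains to bound $\phi-\Phi$ on $K$ from above by a positive power of $s$.

\emph{An energy inequality.} Let $\psi=\phi-s\in W^{1,p}_0(\Omega_s)$ and $\alpha_0=\min\{1,p-1\}$. Since $|D_{\gamma'}\psi-D_\gamma\phi|\le Cs$,
\begin{equation}\label{e:err}
|\langle L_{\gamma'}\psi,y\rangle|\le Cs^{\alpha_0}\|y\|_{W^{1,p}},\qquad y\in W^{1,p}_0(\Omega_s).
\end{equation}
Put $a=D_{\gamma'}\Phi/\Phi$, $b=D_{\gamma'}\psi/\psi$, $z=\log(\Phi/\psi)$ and $f=\min\{z^-,1\}$. By Lemma \ref{l:Pic}, $\|\psi\varrho\|_p\le C'$. So $\psi f$ and $\psi f^2$ have norm at most $C'$ in $W^{1,p}_0(\Omega_s)$. Set
$$X=\int_{\{z<0\}}\psi^p\,\Xi(a,b),\qquad Y=\int\psi^pf^2\varrho^p,\qquad Z=\int\psi^pf^2,\qquad Z_K=\int_K\psi^pf^2 .$$
Use \eqref{e:Ric} for $\Phi$ with $\eta=\psi^pf$, and \eqref{e:err} with $y=\psi f$. Subtracting as in Lemma \ref{l:cmp}, we get
$$\int\psi^pf\,(P(a,b)+W_0)\le\int\psi^p(A(a)-A(b))\cdot(\nabla f+\kappa_{\gamma'}fe_0)+C's^{\alpha_0}.$$
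On $\{-1<z<0\}$ we have $\nabla f=b-a$. On $\{z\le-1\}$ we have $fP\ge c\,\Xi$. Also $W_0\ge(p-1)Mf\one_K$ on $\{z<0\}$. Therefore
\begin{equation}\label{e:XZ}
X+MZ_K\le C\int\psi^pf\,|A_0(a)-A_0(b)|+C's^{\alpha_0}.
\end{equation}
We claim that $Z_K\le C's^{\alpha_0}$. Note that $a\cdot e_0=b\cdot e_0=\gamma'$.

\emph{Case $\gamma=0$.} Here $|\gamma'|\le s$, so $|A_0(a)|+|A_0(b)|\le Cs^{\alpha_0}(1+\varrho)^{p-1}$. The claim follows directly from \eqref{e:XZ}.

\emph{Case $\gamma\ne0$.} Here $\varrho\ge|\gamma|$ for small $s$, so $\varrho^{p-2}\le\eps\varrho^p+C_\eps$ for every $\eps>0$. Hence the integral term in \eqref{e:XZ} is at most
$$\tfrac12X+C\int\psi^pf^2\varrho^{p-2}\le\tfrac12X+C\eps Y+C_\eps Z .$$
Next, \eqref{e:err} with $y=\psi f^2$ gives $\int\psi^pf^2|b|^p\le C(\sqrt{XY}+Z)+C's^{\alpha_0}$. By \eqref{e:v1} this implies $Y\le C(X+Z)+C's^{\alpha_0}$. Fixing a small $\eps$, we arrive at
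\begin{equation}\label{e:XYZ}
X+Y+MZ_K\le CZ+C's^{\alpha_0}.
\end{equation}
The bound $\varrho\ge|\gamma|$ also gives $\|\psi^pf^2\|_{W^{1,1}}\le C(X+Y)$. So by \eqref{e:small},
$$Z\le Z_K+C|\Omega\setminus K|^{1/N}(X+Y).$$
For $|\Omega\setminus K|$ small and $M$ large, the term $CZ$ in \eqref{e:XYZ} is therefore absorbed by the left hand side. This proves the claim.

\emph{Conclusion.} Since $(\psi-\Phi)^+\le\psi f$, the claim gives $\|(\psi-\Phi)^+\|_{L^2(K)}^2\le C's^{\alpha_0}$. This function is Lipschitz on each of the balls forming $K$, uniformly in $s$. Hence $\phi-\Phi\le C's^{\alpha_0/(N+1)}$ on $K$. Thus $\Phi\ge c$ on $K$, and $W_0\le s^\alpha\one_K$ for $\alpha=\alpha_0/(N+2)$ and all small $s$.
\end{proof}

\end{document}
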